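\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the Malmquist--Steinmetz theorem\\ for difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Korhonen classified the equations
\[
f(z+1)^n=R(z,f),
\]
with $R$ rational in both arguments, that possess a transcendental meromorphic
solution. We give a short proof, valid for all values of $\deg_fR$ at once.
Picard's theorem for curves with rational coefficients is applied a single time,
and the list is then read off from the Riemann--Hurwitz formula and a divisibility
relation. The proof also shows that the original list needs two additions, and we
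give an example of each.
\end{abstract}

\section{Introduction}

By a theorem of Malmquist, the only equations $f'=R(z,f)$ with rational $R$ that
can have transcendental meromorphic solutions are linear or Riccati equations.
Yosida, Laine, Steinmetz, and Bank and Kaufman extended this to $(f')^n=R(z,f)$,
where a short list of normal forms results; see \cite[Chapter~10]{Laine}. The
corresponding difference equation is
\begin{equation}\label{intro}
f(z+1)^n=R(z,f).
\end{equation}
For $n=1$ and constant coefficients, Shimomura \cite{Sh} and Yanagihara \cite{Ya}
showed that non-trivial solutions exist in general, so the interest lies in
$n\ge2$. Nakamura and Yanagihara dealt with polynomial $R$ having constant
coefficients (see the references in \cite{ZK}). Korhonen and Zhang treated the case
$\deg_fR=n$ in \cite{KZ20} and the case $\deg_fR\ne n$ in \cite{ZK}. In \cite{KZ23}
they used the method of \cite{ZK} to rederive the first case and to supply an
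equation missing from \cite{KZ20}. The combined result, \cite[Theorem~1]{ZK}, asserts
that \eqref{intro} reduces to the case $n=1$ or to one of $27$ equations. Its proof
rests on deficiency estimates and on a long case analysis according to the degrees
and the roots of the numerator and denominator of $R$.

In this paper we prove the classification by a shorter route. As in \cite{ZK}, an
equation is \emph{reduced} by taking a root of both sides, by replacing $z$ with
$-z$ if $\deg_fR=1$, and by substituting $\alpha f$ or $1/(\alpha f)$ for $f$, where
$\alpha$ is a non-zero algebraic function.

\begin{theorem}\label{main}
Let $R$ be rational in both arguments, and suppose that \eqref{intro} has a
transcendental meromorphic solution. Then \eqref{intro} reduces to the case $n=1$ or
to one of the equations of Theorems~\ref{mono}--\ref{quad}. If $\deg_fR=n$, then it
reduces to the case $n=1$ or to one of the eleven equations of Theorem~\ref{equal}.
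\end{theorem}

These are the $27$ equations of \cite{ZK}, together with their side conditions,
except for two additions. Equation (D) of Theorem~\ref{quad} is absent from
\cite{ZK}, and row E8 of that theorem is an additional alternative for the side
conditions in \cite[Theorem~7(4)]{ZK}. Both occur, as we show in
section~\ref{disc}. Thus \cite[Theorem~1]{ZK} is not correct as it stands, and
Theorem~\ref{main} is that statement with the necessary additions. All references
to \cite{ZK} are to its arXiv version.

From value distribution theory we need only the following form of Picard's theorem.
It is the case of rational coefficients of a result of Yamanoi \cite{Yam}, whose
second main theorem is also the basis of \cite{ZK}; see \cite{EL} for an account.

\begin{theorem}\label{picard}
Let $F\in\C(z)[u,v]$ be irreducible over the algebraic closure of $\C(z)$, and let
the curve $F=0$ have genus at least $2$ over that field. If $g$ and $h$ are
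meromorphic in $\C$ and $F(z,g,h)\equiv0$, then $g$ and $h$ are rational.
\end{theorem}

Theorem~\ref{picard} bounds the genus of the fields generated by
$f(z),\dots,f(z+k)$. The main step is to show that the bound persists when all
branches of the recursion \eqref{intro} are adjoined. The ramification indices of
these larger fields then provide weights on the sphere which control $R$.

Such weights are orbifold structures. They are familiar from Latt\`es maps
\cite{Mi}, and were applied to functional equations by Eremenko \cite{Er} and
Pakovich \cite{Pa16,Pa18}. Case~1 of Lemma~\ref{genus} adapts the argument of
\cite[Theorem~1.2]{Pa18}, and the last assertion of Lemma~\ref{weights} is a case of
\cite[Proposition~3.2]{Pa16}. The fields we use form a recursive tower in the sense
of \cite[Chapter~7]{St}, and we use the standard facts on ramification and Kummer
extensions from \cite[Chapter~3]{St}. No result of \cite{KZ20,KZ23,ZK} is used.

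Section~\ref{lemmas} contains three lemmas. The normal forms are derived in
section~\ref{forms} and specialized to $\deg_fR=n$ in section~\ref{dn}, which
completes the proof of Theorem~\ref{main}. Section~\ref{disc} describes solutions and
compares our list with that of \cite{ZK}. We write $\ol f$ for $f(z+1)$.

\section{Lemmas on the ramification}\label{lemmas}

Let $\Omega$ be an algebraic closure of the field of meromorphic functions in $\C$.
Let $K\subset\Omega$ be the algebraic closure of $\C(z)$, and put
$\hat K=K\cup\{\infty\}$. Extend the shift $z\mapsto z+1$ to an automorphism $\sigma$
of $\Omega$, and write $\ol a=\sigma a$. Since $\sigma K=K$, the map $\sigma$ preserves
degrees, genera and ramification indices of function fields over $K$. The letter
$\omega$ denotes an arbitrary $n$-th root of unity.

We regard $R$ as a rational map of $\hat K$, of degree $d$, with local degree $e(a)$
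at $a\in\hat K$. Let $f$ be a transcendental meromorphic solution of
\begin{equation}\label{eq}
\ol f^{\,n}=R(f)=\frac{P(f)}{Q(f)},
\end{equation}
where $P$ and $Q$ are coprime polynomials. Then $f$ is transcendental over $K$, and
$d\ge1$.

If $d=1$, then $f(-z)$ satisfies an equation with $n=1$. If $R$ is a $p$-th power in
$K(f)$ for a prime $p\mid n$, then $R=aS^p$ with $a\in\C(z)$ and $S\in\C(z)(f)$. The
function $b=\ol f^{\,n/p}/S(f)$ is meromorphic and $b^p=a$, so $b$ is rational, and we
pass to the equation $\ol f^{\,n/p}=bS(f)$. Hence we assume from now on that
\begin{equation}\label{standing}
n\ge2,\quad d\ge2,\quad\text{and $R$ is not a $p$-th power in $K(f)$ for any prime
$p\mid n$.}
\end{equation}

Put $f_j=\sigma^jf$, and let $R_j$ be obtained by applying $\sigma^j$ to the
coefficients of $R$. Thus $f_{j+1}^n=R_j(f_j)$. Let
\[
L_k=K(f_0,\dots,f_k).
\]
By \eqref{standing}, $[L_1:L_0]=n$. Moreover, \emph{every $L_k$ has genus at most
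$1$}. Indeed, $\C(z,f_0,\dots,f_k)=\C(z,f,g)$ for some meromorphic $g$. The
irreducible relation between $f$ and $g$ over $\C(z)$ stays irreducible over $K$,
because $\C(z)$ is algebraically closed in the field of meromorphic functions. So
Theorem~\ref{picard} applies.

We call $R$ a \emph{monomial} if $R=af^{\pm d}$ with $a\in\C(z)$.

\begin{lemma}\label{root}
If $R$ is not a monomial, then for each prime $p\mid n$ it has a zero or pole
$b\ne0,\infty$ with $p\nmid e(b)$.
\end{lemma}

\begin{proof}
Suppose that there is no such $b$. The orders of $R$ add up to zero and are not all
divisible by $p$, so its orders at $0$ and $\infty$ are both prime to $p$. Let $a$ be
any zero or pole of $R$, and take a place of $L_k$ at which $f_0=a$. Each of
$f_1,\dots,f_k$ has a zero or pole there, and for $1\le j<k$ we have
$n\ord f_{j+1}=s_j\ord f_j$ with $p\nmid s_j$. Hence $p^k$ divides
$n\ord f_1=\ord R(f_0)$, and the place has ramification index at least $p^k/d$ over
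$L_0$. If $p^k>3d$, three such values $a$ would make the genus of $L_k$ exceed $1$, by
the Riemann--Hurwitz formula. So $R$ has no zeros or poles other than $0$ and
$\infty$, and it is a monomial.
\end{proof}

A \emph{chain} is a sequence $(x_j,\dots,x_l)$ in $\Omega\setminus K$ with
$x_{i+1}^n=R_i(x_i)$ for $j\le i<l$. A chain can be prolonged by one term in exactly
$n$ ways. Let $E_k$ be the field generated over $K$ by all the $n^{k+1}$ chains
$(x_0,\dots,x_k)$ with $x_0^n=f^n$. It is a finite Galois extension of $K(f^n)$
containing $f$. The field $\sigma^jE_k$ is generated by the chains
$(x_j,\dots,x_{j+k})$ with $x_j^n=f_j^n$, and for $j\ge1$ these are the continuations of
$(f_0,\dots,f_{j-1})$. In particular,
\begin{equation}\label{incl}
E_k\subset E_{k+1},\qquad \sigma E_k\subset E_{k+1}.
\end{equation}

\begin{lemma}\label{genus}
If $R$ is not a monomial, then every $E_k$ has genus at most $1$.
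\end{lemma}

\begin{proof}
\textbf{Case 1:} $[L_j:L_0]=n^j$ for all $j$.

Fix $k$, and for $j\ge1$ let $N_j$ be the compositum of $L_{j-1}$ and $\sigma^jE_k$.
Since $[L_{j+k}:L_{j-1}]=n^{k+1}$, the chains generating $\sigma^jE_k$ are exactly the
conjugates of $(f_j,\dots,f_{j+k})$ over $L_{j-1}$. So $N_j$ is the normal closure of
$L_{j+k}/L_{j-1}$. Both of these fields have genus at most $1$, so at most $2n^{k+1}$
places of $L_{j-1}$ ramify in $L_{j+k}$, and only these ramify in $N_j$. As
$[N_j:L_{j-1}]\le(n^{k+1})!$, the genus $g(N_j)$ is bounded independently of $j$.

On the other hand, $n[L_j:K(f_{i+1})]=d[L_j:K(f_i)]$ for $0\le i<j$, whence
$[L_j:K(f_j)]=d^j$. Therefore $[N_j:\sigma^jE_k]\ge d^j/[E_k:K(f)]\to\infty$. The
inequality
\[
2g(N_j)-2\ge[N_j:\sigma^jE_k]\,\bigl(2g(E_k)-2\bigr)
\]
now forces $g(E_k)\le1$.

\medskip\noindent
\textbf{Case 2:} there is a largest $m\ge1$ with $[L_m:L_0]=n^m$.

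We first show that
\begin{equation}\label{divn}
\text{the divisor of $R_m(f_m)$ in $L_m$ is divisible by $n$.}
\end{equation}
Since $[L_{m+1}:L_m]<n$, the element $R_m(f_m)$ is a $p$-th power in $L_m$ for some
prime $p\mid n$. If $n=p$ we are done, so let $n\ge4$. The automorphisms
$f_m\mapsto\omega f_m$ of $L_m/L_{m-1}$ show that each $R_m(\omega f_m)$ is a $p$-th
power too. Take $b$ from Lemma~\ref{root}. Then every place of $L_m$ over one of the
$n$ values $f_m=\omega\sigma^mb$ is ramified over $K(f_m)$. There are at least four such
values, so $g(L_m)\ge1$ by the Riemann--Hurwitz formula. As $g(L_{m+1})\le1$, the
extension $L_{m+1}/L_m$ is unramified, and this gives \eqref{divn}.

Now let $(x_0,\dots,x_l)$ be any chain beginning with $f_0,\dots,f_m$, and let
$0\le i<l-m$. The $K$-embedding $f_i\mapsto x_i$ of $K(f_i)$ has $n^m$ extensions to
$\sigma^iL_m$. They carry $(f_i,\dots,f_{i+m})$ to all the $n^m$ chains of that length
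which start at $x_i$. Hence, by \eqref{divn}, the divisor of $R_{i+m}(x_{i+m})$ is
divisible by $n$ in $K(x_i,\dots,x_{i+m})$, and so also in $K(x_0,\dots,x_{i+m})$.
Adjoining its $n$-th root $x_{i+m+1}$ to the latter field causes no ramification.

Thus each such chain generates an unramified extension of $L_m$. The compositum of
these extensions, for $l=m+1+k$, is unramified over $L_m$, so it has genus at most $1$.
It contains $\sigma^{m+1}E_k$.
\end{proof}

We now introduce the weights. By convention, $\infty$ is a multiple of every positive
integer and divides only itself.

\begin{lemma}\label{weights}
If $R$ is not a monomial, then there is a function
$\nu:\hat K\to\mathbb N\cup\{\infty\}$ such that $\nu(\omega a)=\nu(a)$,
\begin{equation}\label{sum}
\sum_{a\in\hat K}\Bigl(1-\frac1{\nu(a)}\Bigr)\le2,
\end{equation}
and
\begin{equation}\label{div}
\mu(R(a))\ \text{ divides }\ \nu(a)e(a)\qquad\text{for all }a\in\hat K.
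\end{equation}
Here $\mu(0)=n\nu(0)$, $\mu(\infty)=n\nu(\infty)$, and $\mu(\ol a^{\,n})=\nu(a)$ for
$a\ne0,\infty$. If $\nu$ is finite and equality holds in \eqref{sum}, then
\begin{equation}\label{cover}
\mu(R(a))=\nu(a)e(a)\qquad\text{for all }a\in\hat K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_k(a)$ be the ramification index of the place $f=a$ in the Galois extension
$E_k/K(f)$. Since $E_k$ is also Galois over $K(f^n)$, we have
$\nu_k(\omega a)=\nu_k(a)$. By Lemma~\ref{genus} and the Riemann--Hurwitz formula,
$\nu_k$ satisfies \eqref{sum}.

Define $\mu_k$ from $\nu_k$ as in the statement. Then $\mu_k(u)$ is the ramification
index of the place $f_1^n=u$ in $\sigma E_k/K(f_1^n)$. A place of $E_{k+1}$ over $f=a$
has index $\nu_{k+1}(a)e(a)$ over $K(R(f))=K(f_1^n)$. So \eqref{incl} shows that
$\mu_k(R(a))$ divides $\nu_{k+1}(a)e(a)$, and also that $\nu_k(a)$ divides
$\nu_{k+1}(a)$. The limit $\nu=\lim\nu_k$ satisfies \eqref{sum} and \eqref{div}.

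For the last assertion put $\chi(\nu)=2-\sum(1-1/\nu(a))$. Then
$\chi(\mu)=\chi(\nu)/n$, and the identity $\sum(e(a)-1)=2d-2$ gives
\[
\sum_{a\in\hat K}\Bigl(\frac{e(a)}{\mu(R(a))}-\frac1{\nu(a)}\Bigr)
=d\chi(\mu)-\chi(\nu)=0.
\]
All the terms are non-negative by \eqref{div}, so they all vanish.
\end{proof}

The substitutions $f\to\alpha f$ (\emph{scaling}) and $f\to1/f$ (\emph{inversion})
leave the fields $E_k$ unchanged and carry $\nu$ along. We may therefore use them
freely.

\section{Equation \eqref{eq} with $d\ge2$}\label{forms}

Below, $P_0,Q_0,P_1,P_2$ are polynomials in $f$ over $K$. When $R$ is not a monomial,
the points with $\nu>1$ are called \emph{marked}.

\subsection{Equation \eqref{eq} with a monomial right-hand side}

\begin{theorem}\label{mono}
Suppose that $R=af^k$ with $k=\pm d$. Then a scaling by a rational function reduces
\eqref{eq} to $\ol f^{\,n}=cf^k$, where $c$ is a non-zero constant, and the solution
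becomes
\[
f=c^{1/(n-k)}\exp\bigl[\Pi(z)(k/n)^z\bigr]
\]
with $\Pi$ entire of period $1$.
\end{theorem}

\begin{proof}
By \eqref{standing}, $n$ and $d$ are coprime. Outside the finite set $Z$ of zeros and
poles of $a$ we have $n\ord_{z+1}f=k\ord_zf$. For all but finitely many $z$, the set
$Z$ avoids either all the points $z+j$, $j\ge0$, or all the points $z-j$, $j\ge1$. Then
$\ord_zf$ is divisible by every power of $n$ or by every power of $d$, so it is zero.

Hence $f=\alpha e^g$ with $\alpha$ rational and $g$ entire. The rational function
$c=a\alpha^k/\ol\alpha^{\,n}=e^{n\ol g-kg}$ has no zeros or poles, so it is constant.
Then $n\ol g-kg$ is constant, which gives the formula.
\end{proof}

\subsection{Equation \eqref{eq} with $n\ge3$}

\begin{theorem}\label{cubic}
Suppose that $n\ge3$ and that $R$ is not a monomial. Then $n=3$, and after scaling and
inversion either
\begin{alignat}{3}
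P&=(f-1)P_0^3,&\qquad Q&=(f-\eta)Q_0^3,&\qquad P-Q&=(f-\eta^2)P_1^3,\label{c1}\\
\intertext{where $\eta^2+\eta+1=0$, or}
P&=(f^3-1)P_0^3,& Q&=Q_0^3,& P-Q&=P_1^3.\label{c2}
\end{alignat}
In both cases $(f^3-1)P_0Q_0P_1$ has only simple roots, and each of $P$, $Q$, $P-Q$
has degree $d$ or $d-3$.
\end{theorem}

\begin{proof}
Take a prime $p\mid n$, and scale the point $b$ of Lemma~\ref{root} to $1$. By
\eqref{div}, $n$ divides $\nu(1)e(1)$, so $\nu(1)$ is a multiple of the highest power of
$p$ dividing $n$. All $n$ roots of unity have this weight. Thus \eqref{sum} gives
$n\le4$, and it excludes $n=4$, where $\nu(1)\ge4$.

So $n=3$, the marked points are the cube roots of unity, and their weight is $3$. By
\eqref{cover}, they are simple points of the fibres of $R$ over $0,\infty,1$, and all
the other points of these fibres are triple. The number of marked points in each of
the three fibres is therefore congruent to $d$ modulo $3$.

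If each fibre contains one marked point, we scale the marked zero to $1$ and obtain
\eqref{c1}. Otherwise all three lie in the fibre containing $1$, which is over $0$ or
$\infty$. After an inversion, if needed, we obtain \eqref{c2}. The degrees are as stated
because the point $\infty$ is not marked.
\end{proof}

\subsection{Equation \eqref{eq} with $n=2$}

Let $T_d$ denote the Chebyshev polynomial, $T_d(\cos t)=\cos dt$.

\begin{theorem}\label{quad}
Suppose that $n=2$ and that $R$ is not a monomial. After scaling and inversion, one of
the following holds.
\begin{enumerate}
\item[\rm(A)] $R=\frac12(1-T_d(f))$ and $d\ge3$.
\item[\rm(B)] $P=(f^2-1)P_0^2$, \ $Q=Q_0^2$, \ $P-Q=P_1^2$, and $Q$ is non-constant
unless $d=2$.
\item[\rm(C)] $P=(f-1)P_0^2$, \ $Q=(f+1)^{2l}Q_0^4$, \ $P-Q=P_1^2$, where
$l\in\{0,1\}$ and $\deg P<\deg Q$.
\item[\rm(D)] $P=P_0^2$, \ $Q=(f-1)Q_0^4$, \ $P-Q=(f+1)P_1^4$, where $\deg P=d-1$ and
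$(f^2-1)P_0Q_0P_1$ has only simple roots.
\item[\rm(E)] For some $\kappa\in K\setminus\{0,\pm1\}$ and some row of the table below,
\[
P=A_0P_0^2,\quad Q=A_\infty Q_0^2,\quad P-Q=A_1P_1^2,\quad
P-\ol\kappa^{\,2}Q=A_\kappa P_2^2.
\]
Each left-hand side has degree $d$ or $d-2$, and
$(f^2-1)(f^2-\kappa^2)P_0Q_0P_1P_2$ has only simple roots.
\end{enumerate}
\[
\begin{array}{c|cccc}
 &A_0&A_\infty&A_1&A_\kappa\\ \hline
\mathrm{E1}&(f-1)(f-\kappa)&1&(f+1)(f+\kappa)&1\\
\mathrm{E2}&f^2-1&1&f^2-\kappa^2&1\\
\mathrm{E3}&f^2-\kappa^2&f^2-1&1&1\\
\mathrm{E4}&(f-1)(f-\kappa)&(f+1)(f+\kappa)&1&1\\
\mathrm{E5}&(f^2-1)(f^2-\kappa^2)&1&1&1\\
\mathrm{E6}&f+1&f-1&f-\kappa&f+\kappa\\
\mathrm{E7}&f-\kappa&f-1&f+\kappa&f+1\\
\mathrm{E8}&f-\kappa&f-1&f+1&f+\kappa
\end{array}
\]
In {\rm(A)}, {\rm(C)} and {\rm(D)} the scaling is by a rational function.
\end{theorem}

\begin{proof}
Call a point $a$ \emph{odd} if $e(a)$ is odd. The number of odd points in any fibre of
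$R$ is congruent to $d$ modulo $2$. Let $B$ be the set of odd zeros and poles, so that
$|B|$ is even. By Lemma~\ref{root} we may assume that $1\in B$. From \eqref{div},
\begin{equation}\label{B}
\text{if $b\in B$, then $\nu(b)$ is even, and $4\mid\nu(b)$ when $\nu(R(b))$ is even.}
\end{equation}
In particular $\mu(1)=\nu(\pm1)$ is even, so every odd point over $1$ has even weight.

\medskip\noindent
\textbf{Case 1:} some point outside $\{0,\infty,\pm1\}$ is marked.

By \eqref{sum} there are exactly four marked points $\pm1,\pm\kappa$, each of weight
$2$. By \eqref{cover} they are simple points of the fibres over
$0,\infty,1,\ol\kappa^{\,2}$, and all the other points of these fibres are double. It
remains to distribute the marked points among the fibres. We may scale any one of them
to $1$, and then call either point of the other pair $\kappa$.

If $d$ is odd, each fibre contains one marked point. Scale the marked pole to $1$. If
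the marked zero is $-1$, let $\kappa$ be the marked point over $1$; this is E6.
Otherwise let $\kappa$ be the marked zero; this is E7 or E8.

If $d$ is even, the marked points lie in one fibre, or in pairs in two fibres. After an
inversion, if needed, some of them are zeros. Four marked zeros give E5. So let there be
two, $b$ and $b'$. If $b'\ne-b$, we can normalize $\{b,b'\}$ to $\{1,\kappa\}$ in such a
way that the other pair lies over $1$ or $\infty$; this is E1 or E4. If $b'=-b$ and the
other pair consists of poles, we get E3. In the remaining case we scale $b$ to $1$, and
$\pm\kappa$ lie over $1$ or over $\ol\kappa^{\,2}$. This gives E2 or the identities of
(B), respectively.

\medskip\noindent
\textbf{Case 2:} all marked points lie in $\{0,\infty,\pm1\}$.

If $0$ and $\infty$ were both marked, all four weights would be $2$, contradicting
\eqref{B} at $b=1$. So after an inversion we have $\nu(0)=1$. Then $B$ is $\{1,-1\}$ or
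$\{1,\infty\}$, and the remaining point of $\{1,-1,\infty\}$ is the only possible odd
point over $1$. This point does lie over $1$ if $d$ is odd, and there is no odd point
over $1$ if $d$ is even.

Let $B=\{1,-1\}$. If $d$ were odd, then $\infty$ would be an odd point over $1$, and one
of $\pm1$ would be a pole. Then $\nu(\infty)$ is even, so $4\mid\nu(\pm1)$ by \eqref{B},
and so $4\mid\nu(\infty)$ by \eqref{div}. This contradicts \eqref{sum}. Hence $d$ is even,
and $\pm1$ are both zeros or both poles. Up to inversion we have the identities of (B).

Let $B=\{1,\infty\}$, so that $\nu(\infty)$ is even. There are three possibilities.
\begin{enumerate}
\item[(i)] $R(1)=\infty$. By \eqref{B} and \eqref{sum}, $\nu(\pm1)=4$ and
$\nu(\infty)=2$. So \eqref{cover} holds, with $\mu(0)=2$ and $\mu(\infty)=\mu(1)=4$. As
$\infty\in B$, it must be a simple zero. Hence $d$ is odd, $R(-1)=1$, and \eqref{cover}
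gives (D).
\item[(ii)] $R(1)=R(\infty)=0$. Then $d$ is even, so $P-Q$ is a square. Since
$4\mid\mu(\infty)$, every pole other than $-1$ has order divisible by $4$. Also
$-1\notin B$. This is (C).
\item[(iii)] $R(1)=0$ and $R(\infty)=\infty$. Then $2\nu(\infty)$ divides
$\nu(\infty)e(\infty)$ with $e(\infty)$ odd, so $\nu(\infty)=\infty$. By \eqref{div} every
pole has infinite weight, while $\nu(\pm1)=2$ by \eqref{sum}. Hence $R$ is a polynomial
of odd degree, with $R=(f-1)P_0^2$ and $R-1=(f+1)P_1^2$.
\end{enumerate}

\noindent
\textbf{The polynomial cases.} In (iii), and when the identities of (B) hold with $Q$
constant, the polynomial $T=1-2R$ satisfies $T(1)=1$ and $T^2-1=(f^2-1)W^2$ for some
polynomial $W$. Put $f=\frac12(\lambda+\lambda^{-1})$. Then
$T\pm\frac12(\lambda-\lambda^{-1})W$ are mutually inverse Laurent polynomials which equal
$1$ at $\lambda=1$. So they are $\lambda^j$ and $\lambda^{-j}$ for some $j$, and $T=T_d$.
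For $d\ge3$ this is (A).

\medskip\noindent
\textbf{The scaling.} Perform the inversion, if any, first, and let $\alpha$ be the
point scaled to $1$. Before scaling, $R$ has coefficients in $\C(z)$, so $B$ is invariant
under the Galois group of $K/\C(z)$. In (i)--(iii) we have $B=\{\alpha,\infty\}$, so
$\alpha$ is rational.

In (A) with $d$ even we have $B=\{\pm\alpha\}$, so $\alpha^2$ is rational. The
meromorphic function $h=f^2/\alpha^2$ satisfies $\ol h=G(h)$, where $G$ is the polynomial
of degree $d/2\ge2$ with $G(\cos^2t)=\sin^2(dt/2)$. A pole of $h$ of order $s$ at $z_0$
would give one of order $s(2/d)^j$ at each $z_0-j$, so $h$ is entire. Further,
$G(0)\in\{0,1\}$, $G(1)=0$ and $G'(0)G'(1)\ne0$. So a zero of $h$ of odd order at $z_0$
gives another at $z_0+1$ or $z_0+2$. But such zeros lie among the finitely many zeros
and poles of $\alpha^2$. Hence there are none, and $\alpha^2=f^2/h$ is the square of a
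rational function.
\end{proof}

\section{Equation \eqref{eq} with $d=n$}\label{dn}

When $d=n$ the normal forms can be made explicit, and we recover the list of
\cite{KZ20,KZ23} for rational coefficients.

\begin{theorem}\label{equal}
Suppose that $d=n$. After scaling and inversion, \eqref{eq} is one of the following
eleven equations:
\begin{gather}
\ol f^{\,3}=1-f^3,\qquad \ol f^{\,3}=1-f^{-3},\label{e1}\\
\ol f^{\,2}=1-f^2,\qquad \ol f^{\,2}=1-\Bigl(\frac{\gamma f-1}{f-\gamma}\Bigr)^2,\qquad
\ol f^{\,2}=1-\Bigl(\frac{f+3}{f-1}\Bigr)^2,\label{e2}\\
\ol f^{\,2}=\eta(f^2-1),\qquad \ol f^{\,2}=2(1-f^{-2}),\label{e3}\\
\ol f^{\,2}=\frac{f^2-\kappa^2}{f^2-1},\qquad \ol f^{\,2}=\frac{1+f^2}{1-f^2},\label{e4}\\
\ol f^{\,2}=\theta\,\frac{f^2-\tau f+1}{f^2+\tau f+1},\label{e5}\\
\ol f^{\,2}=\frac{(1+\delta)^2}{2(1+\delta^2)}\,
\frac{(f-1)(f-\delta^2)}{(f-\delta)^2}.\label{e6}
\end{gather}
Here $\gamma\ne\pm1$ and $\gamma^2$ is rational. The other parameters are constants
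with $\eta^2+\eta+1=0$, $\kappa^2\ne0,1$, $\theta=\pm1$, $\delta\ne0,\pm1,\pm i$, and
\[
\tau^2(\tau^2-4)=2(1-\theta)\tau^2-8(1+\theta),\qquad
8\delta^5(1+\delta^2)=(1+\delta)^4.
\]
\end{theorem}

\begin{proof}
By \eqref{standing}, $R$ is not a monomial. Comparing degrees, we see that only
\eqref{c2}, (B), (C) and E1--E4 can occur.

In \eqref{c2} and (B) we have $R=1-M^n$, where $M$ is a M\"obius map permuting the
$n$-th roots of unity. For $n=3$ this means $M=\omega f^{\pm1}$, which gives \eqref{e1}.
For $n=2$ it means that $\pm M$ is $f$ or $(\gamma f-1)/(f-\gamma)$. Before scaling, the
zeros are $\pm\alpha$ and the pole is $\alpha\gamma$, so $\gamma^2$ is rational. In (C)
we have $R=c(f-1)/(f+1)^2$, and $P-Q$ is a square only for $c=8$. Replacing $f$ by $-f$
completes \eqref{e2}.

In E1--E4, the two values among $0,\infty,1,\ol\kappa^{\,2}$ whose fibres contain no
marked point are the critical values of $R$. We shall use the following remark: if
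$t\in K$ and $\ol t=M(t)$ for a constant M\"obius map $M$ of finite order, then $t$ is
constant. Indeed, the coefficients of its minimal polynomial are periodic rational
functions.

In E2, $R$ is even, with critical points $0$ and $\infty$. Either $R=c(f^2-1)$ and
$\ol\kappa^{\,2}=-c$, or $R=c(1-f^{-2})$ and $\ol\kappa^{\,2}=c$. The condition
$R(\kappa)=1$ gives $\ol c=-1/(c+1)$ or $\ol c=c/(c-1)$, respectively. These maps have
orders $3$ and $2$, and we obtain \eqref{e3}.

In E3, $R=c(f^2-\kappa^2)/(f^2-1)$ and $\{c,c\kappa^2\}=\{1,\ol\kappa^{\,2}\}$. Either
$c=1$ and $\ol\kappa^{\,2}=\kappa^2$, or $c=\ol\kappa^{\,2}=\kappa^{-2}$. So $\kappa^2$
is constant, and we obtain \eqref{e4}.

In E4, scale by $s=\sqrt\kappa$. The equation takes the form \eqref{e5} with
$\tau=s+s^{-1}$ and $\theta\in K$. Its critical values
$\theta\bigl(\frac{2-\tau}{2+\tau}\bigr)^{\pm1}$ are $\ol s^{\,2}$ and $\ol s^{\,-2}$ in
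some order. Their product gives $\theta^2=1$, and their sum gives
$\ol\tau^{\,2}(\tau^2-4)=2(1-\theta)\tau^2-8(1+\theta)$. This is a M\"obius recursion
for $\tau^2$ of order $3$ or $2$, so $\tau$ is constant.

In E1, the involution preserving $R$ exchanges $1$ with $\kappa$ and $-1$ with $-\kappa$,
so it is $f\mapsto\kappa/f$. The critical points are thus $\pm\delta$, where
$\delta^2=\kappa$, and we let $\delta$ be the pole. The condition $R(-1)=1$ gives
\eqref{e6}, and $R(-\delta)=\ol\kappa^{\,2}$ gives
\[
\ol\delta^{\,4}=\frac{(t+2)^2}{8t},\qquad t=\delta+\delta^{-1}.
\]
Now $t$ is the sum of the zeros of $R$ divided by its pole. This quotient is unaffected
by scaling, so $t$ is rational. A pole of $t$ of order $s$ at $z_0\in\C\cup\{\infty\}$
would give one of order $s/4^j$ at $z_0+j$ for every $j$. Hence $t$, and with it
$\delta$, is constant.
\end{proof}

The reductions leading to \eqref{standing} preserve the ratio $d/n$, so
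Theorems~\ref{mono}--\ref{equal} prove Theorem~\ref{main}.

\section{Discussion}\label{disc}

\subsection{Comparison of the lists}

The sixteen equations of \cite{ZK} with $d\ne n$ correspond to ours as follows. The
other eleven are those of Theorem~\ref{equal}.
\begin{center}
\begin{tabular}{l|l}
Here & Theorem in \cite{ZK}\\ \hline
Theorem~\ref{mono} & 3, 4(1), 5, 6(1)\\
(A), with $d$ odd or even & 4(2), 4(3)\\
(B), (C) & 7(2), 6(2)\\
\eqref{c1}, \eqref{c2} & 7(5), 7(6)\\
E1, E2, E3, E4, E5 & 7(1), 7(3), 7(7), 7(8), 7(9)\\
E6 and E7 & 7(4)
\end{tabular}
\end{center}
For (A), let $U_j$ be the Chebyshev polynomials of the second kind. Then
$\frac12(1-T_d)$ equals $\frac12(1-f)(U_j+U_{j-1})^2$ if $d=2j+1$, and $(1-f^2)U_j^2$ if
$d=2j+2$. For (C), put $W=(f+1)^lQ_0^2$. The factorization $P=(P_1+iW)(P_1-iW)$ into
coprime factors gives $2iW=U^2-(f-1)V^2$ with $UV=P_0$. These are the forms used in
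\cite{ZK}.

\subsection{Solutions}

\emph{Form (A).} The solution $f$ is entire, by the pole argument used above. If all
zeros of $f^2-1$ have even order, as they must for even $d$, then $f=\cos\varphi$ with
$\varphi$ entire. The equation says that $\ol\varphi\mp d\varphi/2$ is constant. So
$\varphi=c+\Pi(z)(\pm d/2)^z$ with $\Pi$ entire of period $1$, as in \cite{ZK}.

Otherwise $d$ is odd, and the set $Z$ of zeros of $f^2-1$ of odd order is non-empty. The
identities in (iii) show that $f=-1$ on $Z$ and that $Z+1=Z$. Near $z_0\in Z$ write
$f=-\cos\psi$ with $\psi(z_0)=0$. Then $f(z+j)=-\cos((d/2)^j\psi(z))$ for all $j\ge0$,
and this persists under continuation of $\psi$. At any point of $Z$ it gives
$(d/2)^j\psi\in2\pi\mathbb Z$ for all $j$, so $\psi=0$ there. Hence $\psi^2$ is entire,
and
\[
f=-\cos\bigl((d/2)^z\sqrt{\Pi(z)}\bigr).
\]
Conversely, every such function is a solution. For $\Pi=\sin2\pi z$, the value $1$ is
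completely ramified but $-1$ is not, contrary to \cite[Lemma~3]{ZK}. This is why we
defined $\nu$ from all branches of the equation, and not from the multiplicities of $f$.

\emph{Forms (B) and (C).} These lift to equations with $n=1$ for a possibly
multivalued unknown. In (B) put $f=\frac12(\lambda+\lambda^{-1})$. Then
\[
\ol\lambda=\pm\frac{\frac12(\lambda-\lambda^{-1})P_0\pm P_1}{Q_0}\in K(\lambda).
\]
In (C) put $f=\frac12(\delta^2+\delta^{-2})$, so that $f\pm1$ are squares in $K(\delta)$.
Then $\ol f$ lies in $K(\delta)$, its poles have even order, and $\ol f^{\,2}-1$ is a
square. So $\ol f\pm1$ are squares in $K(\delta)$, and $\ol\delta\in K(\delta)$.

\emph{The remaining forms.} Take any equation of the form \eqref{c1}, \eqref{c2}, (D) or
(E) with constant coefficients. It satisfies \eqref{div}, and hence \eqref{cover}, with
the weights $(3,3,3)$, $(2,4,4)$ or $(2,2,2,2)$ found above. The universal covering of the
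orbifold defined by $\nu$ is an elliptic function $\Theta$; see \cite{Mi}. Both
$R\circ\Theta$ and $\Theta^n$ are universal coverings of the orbifold defined by $\mu$.
Hence $R(\Theta(t))=\Theta(at+b)^n$ for some constants $a\ne0$ and $b$. For every
non-constant entire $\varphi$ with $\ol\varphi=a\varphi+b$, the function
$f=\Theta(\varphi)$ is then a transcendental meromorphic solution.

\subsection{The two additions}

An equation of the form (D) is
\begin{equation}\label{new}
\ol f^{\,2}=\frac{2\bigl((2+i)f^2-2\bigr)^2}{(f-1)(f+1+i)^4}
=1-\frac{(f+1)(f-1-i)^4}{(f-1)(f+1+i)^4}.
\end{equation}
It has transcendental meromorphic solutions by the preceding paragraph. One of them is
\[
f=\frac{s+1}{s-1},\qquad s=\operatorname{sl}^4\Bigl(\bigl(\tfrac{3-i}2\bigr)^z\Bigr),
\]
where $\operatorname{sl}$ is the lemniscatic sine. This follows from the classical
formulas by which multiplication of the argument by $1+i$ or by $2+i$ sends
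$s=\operatorname{sl}^4$ to $-4s/(1-s)^2$ or to $s(s+c)^4/(1+cs)^4$, where $c=-1+2i$.

In \eqref{new} the degree is odd, exactly one of $0,\infty$ belongs to $B$, and $R$ does
not fix that point. These properties are invariant under scaling and inversion, and no
equation in the list of \cite{ZK} has all three. Form (D) is the one discarded at the
end of the proof of \cite[Theorem~6]{ZK}.

For E8, let $\kappa^2+3\kappa+4=0$. The map
\[
M(f)=\frac{2(f-\kappa)}{(1+\kappa)(f-1)}
\]
sends $\kappa,1,-1,-\kappa$ to $0,\infty,1,\kappa^2$. Let $\Theta$ be a M\"obius transform
of a Weierstrass function, with critical values $\pm1,\pm\kappa$, and define $\Lambda$ by
$\Lambda(\Theta(t))=\Theta(3t)$. The map $\Lambda$ has degree $9$ and fixes these four
points. They are simple points of $\Lambda$, and their other preimages are double. Thus
$R=M\circ\Lambda$ is of type E8, and the equation again has transcendental meromorphic
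solutions. It satisfies $R(-b)=\ol b^{\,2}$ for both $b\in B$. This property is invariant
under scaling and inversion, and it fails in E6 and E7.

\end{document}
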